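\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\ind}[1]{\mathbb I\{#1\}}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of Markovian randomized $\epsilon$-equilibrium existence\\
in zero-sum Dynkin games for diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christensen and Lindensj\"o showed that a zero-sum Dynkin game for a one-dimensional diffusion, with no order imposed on the payoffs, has global $\epsilon$-Nash equilibria in Markovian randomized stopping times, and that its value is that of an associated ordered game. We give a short proof, consisting of one pathwise inequality and one application of dominated convergence. It treats all initial states at once and needs only continuous payoffs. One detail of the original statement, that local time is needed only at isolated points of the randomization sets, turns out to require slightly more than the original hypotheses. We prove it under two piecewise regularity conditions and show that neither can be dropped.
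\end{abstract}

\section{Introduction}\label{sec:intro}

Two players observe a diffusion $X$ on an interval $\I$ and choose possibly randomized stopping times $\tau_1$ and $\tau_2$. Player 1 maximizes, and Player 2 minimizes,
\begin{equation}\label{eq:J}
J(x;\tau_1,\tau_2):=\E_x\Big(e^{-r(\tau_1\wedge\tau_2)}\big(f(X_{\tau_1})\ind{\tau_1<\tau_2}+g(X_{\tau_2})\ind{\tau_2<\tau_1}+h(X_{\tau_1})\ind{\tau_1=\tau_2}\big)\Big),
\end{equation}
where $r\ge0$ and $f,g,h:\I\to\R$ are continuous. The game has a \emph{value} if $\inf_{\tau_2}\sup_{\tau_1}J=\sup_{\tau_1}\inf_{\tau_2}J$ at every $x$. A pair $(\tau_1^*,\tau_2^*)$ is a \emph{global $\epsilon$-Nash equilibrium} if
\begin{equation}\label{eq:nash}
J(x;\tau_1,\tau_2^*)-\epsilon\le J(x;\tau_1^*,\tau_2^*)\le J(x;\tau_1^*,\tau_2)+\epsilon
\end{equation}
for all admissible $\tau_1,\tau_2$ and all $x\in\I$.

When $f\le h\le g$, two first entry times form an exact equilibrium \cite{EP}. Without this order, a player may have to hide the moment of stopping from the opponent. The main theorem of Christensen and Lindensj\"o \cite[Theorem 9]{CL} says that this can be done by stopping at a state-dependent rate, with one pair of strategies serving all initial states.

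Our proof rests on the following observation. Player 2 has two ways of ending the game. Stopping outright costs at most $g\vee h$. Stopping very soon, at a time with a continuous conditional distribution, rules out a tie and costs roughly at most $g\vee f$. The upper payoff $\tilde g$ of the associated ordered game is the smaller of these two amounts. Player 2 can therefore follow the optimal rule of the ordered game and end play in the cheaper way. The only loss is the rise of the discounted $\tilde g(X)$ during the short delay.

\subsection{Main contributions}

\begin{enumerate}[(i)]
\item We identify the value and construct global Markovian randomized $\epsilon$-Nash equilibria (Theorem \ref{thm:main}). The proof is in Appendices \ref{app:A}--\ref{app:C}. Apart from standard facts about diffusions, its only input is the theorem of \cite{EP} on ordered games, which also defines the value in \cite{CL}. No result of \cite{CL} is used.

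\item The payoffs need only be continuous. In \cite{CL} they are differences of convex functions, and there are two further assumptions that certain boundary points do not accumulate.

\item Our strategies stop and randomize on the same sets as those of \cite{CL}. They likewise combine a Lebesgue rate with local time at countably many points. In \cite{CL} these are the isolated points of the randomization set. Proposition \ref{prop:iso} recovers this exact form under the regularity that the assumptions of \cite{CL} are meant to express. Under those assumptions as literally printed, this one clause is false (Examples \ref{ex:1} and \ref{ex:2}), and Theorem \ref{thm:main} supplies the correction.
\end{enumerate}

\subsection{Comparison with related work}

The theorem, the associated game, the stopping and randomization sets, and the plan of choosing a large rate on each of countably many bounded intervals are all due to \cite{CL}. We know of no other proof. The one in \cite[Appendices B and C]{CL} first analyses the boundaries of the randomization sets. It then tunes the rates to three pairs of space and time tolerances, and checks \eqref{eq:nash} in eight cases according to the initial state. Here the eight cases are replaced by the single inequality \eqref{eq:path}, and the tolerances by the identity \eqref{eq:shift}. The structure of the randomization sets plays no part in the existence proof.

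We also draw on the following work.
\begin{itemize}
\item Laraki and Solan \cite{LS}, following Touzi and Vieille \cite{TV}, prove that a value exists for unordered right-continuous payoff processes. From \cite{LS} we take the idea of masking a stopping time by a short random delay, and that of comparing each player's guarantee separately with the value of an ordered game. The median of the three payoffs appears there too. Their delay is tuned to the initial law and requires remembering the elapsed time, so their strategies are neither global nor Markovian.
\item Guo \cite{Guo} studies unordered games in pure strategies through the payoffs $f\wedge h$ and $g\vee h$. Formula \eqref{eq:tilde} below is the analogue for randomized strategies.
\item Stopping at a rate given by an additive functional, including local time, is used in \cite{EGL,DGM,CS}. The argument that such strategies avoid ties is standard; see for instance \cite{CS}.
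\end{itemize}

\subsection{Structure of the paper}

Section \ref{sec:model} describes the model and the associated game, and Section \ref{sec:main} states the theorem. Section \ref{sec:iso} concerns the points at which local time is used and contains the examples. Proofs are in the appendices.

\section{Model, strategies and the associated game}\label{sec:model}

Let $\I=(\alpha,\beta)$ with $-\infty\le\alpha<\beta\le\infty$, and let $X$ be the weak solution, unique in law, of
\[
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,
\]
where $\mu:\I\to\R$ and $\sigma:\I\to(0,\infty)$ are continuous. We write $\mathcal F^X$ for its augmented filtration, $\theta_t$ for its shift operators, and $\tau^D:=\inf\{t\ge0:X_t\in D\}$. The variables $E_1,E_2$ are standard exponential, independent of each other and of $X$, and unaffected by shifts.

\begin{definition}[Admissible and Markovian stopping times, as in \cite{CL}]
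An \emph{admissible} stopping time of Player $i$ has the form $\tau_\Psi:=\inf\{t\ge0:\Psi_t\ge E_i\}$, where $\Psi$ is $\mathcal F^X$-adapted, right-continuous, non-decreasing and $[0,\infty]$-valued. It is \emph{Markovian randomized} if $\Psi_t=A_t+\infty\,\ind{\tau^S\le t}$ for a continuous additive functional $A$ and a Borel set $S$. In that case $\tau_\Psi=\tau_A\wedge\tau^S$.
\end{definition}

\subsection{Assumptions, notation and local time}

The following is assumed throughout. It is implied by \cite[Assumption 1]{CL}.

\begin{assumption}[Standing assumption]\label{ass}
The process $X$ does not reach $\alpha$ or $\beta$ in finite time. Each $w\in\{f,g,h\}$ is continuous and satisfies, for all $x\in\I$,
\[
\E_x\Big(\sup_{t\ge0}e^{-rt}|w(X_t)|\Big)<\infty,\qquad \lim_{t\to\infty}e^{-rt}w(X_t)=0\quad\PP_x\text{-a.s.}
\]
Discounted payoffs at time $\infty$ are zero.
\end{assumption}

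Let $l_t^y$ be the semimartingale local time of $X$. We use two standard facts; see \cite[Ch.~VI]{RY} for Brownian motion, from which they follow by a change of scale and time.
\begin{enumerate}[(L1)]
\item The local time is additive in $t$ and jointly continuous in $(t,y)$, and $l_t^y=0$ unless $X$ has visited $y$ by time $t$. For Borel $w\ge0$ we have $\int_0^tw(X_s)\,ds=\int_\I w(y)\,l_t^y\,\sigma^{-2}(y)\,dy$.
\item $\PP_z$-a.s., $l_t^z>0$ for all $t>0$.
\end{enumerate}
By (L1), $\int l_t^y\,\nu(dy)$ is a finite continuous additive functional for every locally finite measure $\nu$ on $\I$. By (L1) and (L2), $\PP_z$-a.s.,
\begin{equation}\label{eq:instant}
\text{for each $t>0$ we have $l_t^y>0$ for all $y$ near $z$;}\qquad\text{hence }\tau^{\{y\}}\to0\text{ as }y\to z.
\end{equation}

A subset of $\I$ is \emph{separated} if it meets each compact subset of $\I$ in a finite set. A \emph{step function} is constant on each interval of a locally finite partition of $\I$. The set of isolated points of $R$ is denoted by $\iso(R)$.

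\subsection{The associated game}\label{sec:assoc}

Put
\begin{equation}\label{eq:tilde}
\tilde f:=(f\wedge h)\vee(f\wedge g),\qquad \tilde g:=(g\vee h)\wedge(g\vee f).
\end{equation}
Where $f\le g$ we have $(\tilde f,\tilde g)=(f,g)$. Where $g\le f$, both functions equal the median of $f,g,h$. These are therefore the payoffs of \cite[Problem 5]{CL}, and $f\wedge g\le\tilde f\le\tilde g\le f\vee g$. The processes
\[
F_t:=e^{-rt}\tilde f(X_t),\qquad G_t:=e^{-rt}\tilde g(X_t),\qquad F_\infty=G_\infty:=0,
\]
are continuous on $[0,\infty]$, and $\sup_t|F_t|$ and $\sup_t|G_t|$ are integrable. The associated game has the reward
\[
\tilde J(x;\tau_1,\tau_2):=\E_x\big(F_{\tau_1}\ind{\tau_1\le\tau_2}+G_{\tau_2}\ind{\tau_2<\tau_1}\big).
\]
Its payoffs are ordered, so \cite[Theorem 2.1]{EP}, applied to the process $(t,X_t)$, gives the following.

\begin{theorem}[Ordered games \cite{EP}]\label{thm:EP}
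The associated game has a measurable value $V$, with $\tilde f\le V\le\tilde g$. Let $D_1:=\{V=\tilde f\}$, $D_2:=\{V=\tilde g\}$ and $\rho_i:=\tau^{D_i}$. Then, for all $x\in\I$ and all $\mathcal F^X$-stopping times $\tau$,
\[
\tilde J(x;\tau,\rho_2)\le V(x)=\tilde J(x;\rho_1,\rho_2)\le\tilde J(x;\rho_1,\tau).
\]
\end{theorem}

Note that $\{g\le f\}\subseteq D_1\cap D_2$. We split $D_i$ according to whether a tie is the strictly worst outcome for Player $i$:
\[
H_1:=\{h<f\wedge g\},\qquad H_2:=\{h>f\vee g\},\qquad R_i:=D_i\cap H_i,\qquad S_i:=D_i\setminus H_i.
\]

\begin{proposition}[Elementary consequences]\label{prop:basic}\leavevmode
\begin{enumerate}[(i)]
\item For all $x\in\I$ and all $\mathcal F^X$-stopping times $\tau$,
\begin{equation}\label{eq:key}
\E_x\big(F_\tau\ind{\tau<\rho_2}+G_{\rho_2}\ind{\rho_2\le\tau}\big)\le V(x).
\end{equation}
\item Exchanging the players and replacing $(f,g,h)$ by $(-g,-f,-h)$ turns $(\tilde f,\tilde g,V)$ into $(-\tilde g,-\tilde f,-V)$ and swaps the indices of $D_i,H_i,R_i,S_i$.
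\item The sets $D_i$ and $S_i$ are closed in $\I$.
\item We have $f=\tilde f$ off $S_2$, $g\le\tilde g$ everywhere, and $h\le\tilde g$ on $S_2$.
\end{enumerate}
\end{proposition}

\begin{remark}[Characterization of $V$]\label{rem:char}
The criterion of \cite[Proposition 7]{CL} follows from optional sampling. Let $U$ be continuous with $\tilde f\le U\le\tilde g$. Suppose that, under each $\PP_x$, the process $e^{-rt}U(X_t)$ is a submartingale up to $\rho_1':=\tau^{\{U=\tilde f\}}$ and a supermartingale up to $\rho_2':=\tau^{\{U=\tilde g\}}$. It lies between $F$ and $G$, so it is uniformly integrable. Optional sampling gives $\tilde J(x;\tau,\rho_2')\le U(x)\le\tilde J(x;\rho_1',\tau)$ for all $\tau$, and hence $U=V$.
\end{remark}

\section{Existence and construction of \texorpdfstring{$\epsilon$}{epsilon}-equilibria}\label{sec:main}

In the equilibrium below, Player $i$ waits outside $D_i$, stops outright on $S_i$, and stops at a high rate on $R_i$. A Lebesgue rate has no effect near the points of
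\[
N_i:=\{y\in R_i:\ R_i\cap O\text{ is Lebesgue-null for some neighbourhood $O$ of $y$}\},
\]
so local time is used there instead. The set $N_i$ contains $\iso(R_i)$, and in typical examples the two coincide.

\begin{theorem}[Value and global Markovian randomized $\epsilon$-equilibria]\label{thm:main}\leavevmode
\begin{enumerate}[(i)]
\item The game \eqref{eq:J} has a value, and it equals the value $V$ of the associated game.
\item Let $\epsilon>0$, and let $Q_i$ be any countable dense subset of $N_i$, $i=1,2$. There are step functions $\gamma_i:\I\to[0,\infty)$ and functions $\Gamma_i:Q_i\to[0,\infty)$ such that
\begin{equation}\label{eq:A}
A^{(i)}_t:=\int_0^t\gamma_i(X_s)\ind{X_s\in R_i}\,ds+\sum_{y\in Q_i}\Gamma_i(y)\,l_t^y
\end{equation}
are finite continuous additive functionals, and the Markovian randomized stopping times $\tau_i^*:=\tau_{A^{(i)}}\wedge\tau^{S_i}$ satisfy
\begin{equation}\label{eq:guarantee}
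J(x;\tau_1,\tau_2^*)-\epsilon/2\le V(x)\le J(x;\tau_1^*,\tau_2)+\epsilon/2
\end{equation}
for all admissible $\tau_1,\tau_2$ and all $x\in\I$. In particular, $(\tau_1^*,\tau_2^*)$ is a global $\epsilon$-Nash equilibrium, and its reward is within $\epsilon/2$ of $V$ uniformly on $\I$.
\end{enumerate}
\end{theorem}

By \eqref{eq:guarantee}, the value is still $V$ if one or both players are restricted to Markovian randomized stopping times. The proof also shows that $\gamma_i$ and $\Gamma_i$ may be increased at will, as long as \eqref{eq:A} stays finite.

\section{When local time at isolated points suffices}\label{sec:iso}

The strategies displayed in \cite[Theorem 9]{CL} are those of Theorem \ref{thm:main} with $Q_i=\iso(R_i)$. Since $\iso(R_i)$ is countable, this choice is allowed whenever it is dense in $N_i$. For a difference of convex functions $w$, let $\Lambda w$ be the signed measure
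\[
\Lambda w(dx):=\tfrac12\sigma^2(x)\,w''(dx)+\big(\mu(x)w'_-(x)-rw(x)\big)\,dx .
\]
By the It\^o--Tanaka formula, if $\Lambda w\ge0$ on an open interval, then $e^{-rt}w(X_t)$ is a submartingale until $X$ leaves any given compact subinterval. If $\Lambda w\le0$, it is a supermartingale.

\begin{proposition}[Isolated points suffice]\label{prop:iso}
One may take $Q_i=\iso(R_i)$ in Theorem \ref{thm:main} in each of the following cases.
\begin{enumerate}[(i)]
\item The boundary $\partial R_i$ is separated.
\item The functions $f,g$ are differences of convex functions, and there is a separated set $Z$ such that, on each component of $\I\setminus Z$,
\begin{enumerate}[(a)]
\item $f-g$ vanishes everywhere or nowhere, and
\item each of $\Lambda f$ and $\Lambda g$ is non-negative or non-positive.
\end{enumerate}
\end{enumerate}
\end{proposition}

Case (i) is the property asserted in \cite[Lemma 15]{CL}, on which the construction there depends. Case (ii) matches the informal description of the assumptions in \cite{CL}: the payoffs meet tamely, and they are piecewise sub- or supermartingales.

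The formal assumptions of \cite{CL} are slightly weaker. They require separated boundaries for six sets describing the order of $f,g,h$, one of which is $\{h<f\le g\}$. They also require separated boundaries for the supports of $(\Lambda f)^\pm$ and $(\Lambda g)^\pm$. This gives (ii) provided that $\partial\{f=g\}$ is separated and that, for $w=f,g$, the supports of $(\Lambda w)^+$ and $(\Lambda w)^-$ share no interval. Indeed, one can then take $Z$ to be the union of $\partial\{f=g\}$ and the boundaries of the four supports.

\subsection{Examples}

Both examples satisfy Assumptions 1 and 2 of \cite{CL}, and in both the choice $Q_1=\iso(R_1)$ fails. Let $X$ be a Wiener process and $r=1/2$, so that $\Lambda w=(w''-w)/2$. Let $C\subseteq[0,1]$ be the middle-thirds Cantor set. Fix a smooth $p\ge0$ with zero set $C$ and $p,|p'|,|p''|\le1/4$.

In both examples the payoffs are bounded, $f\le g$ and $h=f-1$. Thus $\{h<f\le g\}=\R$, the other five order sets are empty, $H_1=\R$ and $H_2=\emptyset$. We will find that $D_1=C$, so that $R_1=C$ and $S_1=\emptyset$. As $C$ is null and has no isolated points, the choice $Q_1=\iso(R_1)$ gives $\tau_1^*=\infty$ whatever the rates.

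\begin{example}[Condition (a) cannot be dropped]\label{ex:1}
Let $g(x)=e^{-2|x|}$ and $f=(1-p)g$. Off the origin, $g''-g=3g>0$ and
\[
f''-f\ge\big(3(1-p)-4|p'|-|p''|\big)g\ge g>0 .
\]
Both $\Lambda f$ and $\Lambda g$ have a negative atom at $0$. So the four supports are $\R$ or $\{0\}$, and (b) holds. Since $0\in C=\{f=g\}$, Remark \ref{rem:char} gives $V=g$, $D_1=C$ and $D_2=\R$. The resulting pair is $(\infty,0)$. But $J(0;\infty,0)=1$ and $J(0;\infty,\infty)=0$, so \eqref{eq:nash} fails for $\epsilon<1$.
\end{example}

\begin{example}[Condition (b) cannot be dropped]\label{ex:2}
Let $\kappa$ be the Cantor distribution and $U(x)=\int e^{-|x-y|}\kappa(dy)$, so that $\Lambda U=-\kappa$. Choose distinct points $y_n\notin C$ such that both $(y_{2n})$ and $(y_{2n+1})$ are dense in $\R$. Put
\[
q(x)=2+\sum_{n\ge1}(-1/2)^ne^{-|x-y_n|}\in[1,3],\qquad f=U-pq,\qquad g=2 .
\]
Then $f<g$, so (a) holds, and $\Lambda g=-dx$. The measure $\Lambda f$ has the atom $(-1/2)^np(y_n)$ at $y_n$, so both of its parts have support $\R$. Remark \ref{rem:char} gives $V=U$, $D_1=C$ and $D_2=\emptyset$. The resulting pair is $(\infty,\infty)$, with reward $0$. But $J(0;0,\infty)=U(0)\ge1/e$, so \eqref{eq:nash} fails for $\epsilon<1/e$.
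\end{example}

Theorem \ref{thm:main} covers both games, with $Q_1$ any countable dense subset of $C$.

\appendix

\section{Proofs for Section \ref{sec:assoc}}\label{app:A}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
(i) The left side of \eqref{eq:key} is $\tilde J(x;\tau',\rho_2)$, where $\tau'$ is the stopping time equal to $\tau$ on $\{\tau<\rho_2\}$ and to $\infty$ elsewhere.

(ii) By (i) and Theorem \ref{thm:EP}, $V$ is also the value when ties pay $G$ instead of $F$. The claim is now immediate from the definitions.

(iii) If $x\in\overline{D_2}$, then $\rho_2=0$ $\PP_x$-a.s.\ by \eqref{eq:instant}. So \eqref{eq:key} gives $\tilde g(x)\le V(x)$, that is, $x\in D_2$. The same holds for $D_1$ by (ii), and the sets $H_i$ are open.

(iv) At a point where $f\ne\tilde f$, we have $g<f$ and $h<f$. Such a point lies in $D_2$ and not in $H_2$, hence in $S_2$. The other two claims follow from \eqref{eq:tilde}, since $h\le g\vee f$ on $S_2$.
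\end{proof}

\section{Choice of the stopping rates}\label{app:B}

For a continuous additive functional $A$, let $\tau_A=\inf\{t\ge0:A_t\ge E_2\}$ and
\[
\Delta_A:=\sup_{0\le t\le\tau_A}(G_t-G_0)\ge0 .
\]
This quantity can only decrease when $A$ is increased.

\begin{lemma}[A fast clock costs little]\label{lem:clock}
Let $\nu$ be a locally finite measure on $\I$ and let $\epsilon>0$. There is a step function $\gamma\ge0$ such that $A_t:=\int\gamma(y)\,l_t^y\,\nu(dy)$ satisfies $\E_y\Delta_A\le\epsilon$ for all $y\in\supp\nu$.
\end{lemma}

\begin{proof}
Suppose first that $\supp\nu$ is compact. Put $B_t:=\int l_t^y\,\nu(dy)$ and fix $z\in\supp\nu$. For $y\in\I$ and $c>0$, let
\[
T:=\tau^{\{y\}},\qquad \zeta:=\inf\{t\ge0:B_t\ge B_T+E_2/c\}.
\]
On $\{T<\infty\}$ we have $\zeta=T+\tau_{cB}\circ\theta_T$, so the strong Markov property gives
\begin{equation}\label{eq:shift}
\E_z\big(e^{-rT};T<\infty\big)\,\E_y\Delta_{cB}=\E_z\Big(\sup_{T\le t\le\zeta}(G_t-G_T);\,T<\infty\Big).
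\end{equation}
Let $y\to z$ and $c\to\infty$ along any sequence. By \eqref{eq:instant}, $\PP_z$-a.s., $T\to0$ and $B_t>0$ for all $t>0$. As $B_T+E_2/c\to0$, it follows that $\zeta\to0$. By dominated convergence, the right side of \eqref{eq:shift} tends to $0$ and the first factor on the left tends to $1$. Hence $\E_y\Delta_{cB}\le\epsilon$ for all $y$ in a neighbourhood of $z$ and all large $c$. Finitely many such neighbourhoods cover $\supp\nu$, so a constant $\gamma=c$ works.

In general, take a locally finite partition of $\I$ into relatively compact intervals $I_n$. Let $c_n$ be the constant just obtained for $\nu|_{I_n}$, and put $\gamma:=c_n$ on $I_n$. Each point of $\supp\nu$ lies in the support of some $\nu|_{I_n}$, and $A_t\ge c_n\int_{I_n}l_t^y\,\nu(dy)$. Monotonicity of $\Delta$ finishes the proof.
\end{proof}

\section{Proofs for Section \ref{sec:main}}\label{app:C}

\begin{proof}[Proof of Theorem \ref{thm:main}]
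Part (i) and the last sentence of part (ii) follow from \eqref{eq:guarantee}. By Proposition \ref{prop:basic}(ii), it suffices to construct $\tau_2^*$ and prove the first inequality in \eqref{eq:guarantee}. We drop the index $2$ from $D_2,R_2,S_2,\rho_2$ and $\tau_2^*$.

\emph{The strategy.} Enumerate $Q_2=\{y_1,y_2,\dots\}$ and let
\[
\nu(dy):=\sigma^{-2}(y)\ind{y\in R}\,dy+\sum_j2^{-j}\delta_{y_j}(dy).
\]
This measure is locally finite and concentrated on $R$. Its support contains $R$: the first term accounts for $R\setminus N_2$, and the second for $N_2$. Take $\gamma$ and $A$ from Lemma \ref{lem:clock}, with $\epsilon/2$ in place of $\epsilon$. By (L1), $A$ has the form \eqref{eq:A} with $\gamma_2=\gamma$ and $\Gamma_2(y_j)=2^{-j}\gamma(y_j)$.

Put $\tau^*:=\tau_A\wedge\tau^S$ and $\Delta:=\sup_{0\le t\le\tau^*}(G_t-G_0)$. We have $\Delta\le\Delta_A$, and $\Delta=0$ if $X_0\in S$. Hence
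\begin{equation}\label{eq:small}
\E_y\Delta\le\epsilon/2\qquad\text{for all }y\in R\cup S=D.
\end{equation}
Since $A$ vanishes on $[0,\rho]$ and $S\subseteq D$, we have $\tau^*\ge\rho$, and $\tau^*=\rho+\tau^*\circ\theta_\rho$ on $\{\rho<\infty\}$.

\emph{The guarantee.} By conditioning on $E_1$, we may assume that Player 1 uses an $\mathcal F^X$-stopping time $\tau$. Let $\Pi$ be the random variable under the expectation in $J(x;\tau,\tau^*)$. Proposition \ref{prop:basic}(iv) bounds it as follows.
\begin{itemize}
\item If $\tau<\tau^*$, then $X_\tau\notin S$, so $\Pi=F_\tau$.
\item If $\tau^*<\tau$, then $\Pi\le G_{\tau^*}$.
\item The event $\{\tau=\tau_A<\infty\}$ is null, because on it $A_\tau=E_2$, while $E_2$ has a density and is independent of $A_\tau$. So if $\tau=\tau^*<\infty$, then a.s.\ $\tau^*=\tau^S$. As $S$ is closed, $X_{\tau^*}\in S$, and again $\Pi\le G_{\tau^*}$.
\end{itemize}
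Using $F\le G$ and $\rho\le\tau^*$, we obtain, a.s.,
\begin{equation}\label{eq:path}
\begin{split}
\Pi&\le F_\tau\ind{\tau<\rho}+G_{\tau\wedge\tau^*}\ind{\rho\le\tau}\\
&\le F_\tau\ind{\tau<\rho}+G_\rho\ind{\rho\le\tau}+\ind{\rho<\infty}\,e^{-r\rho}\,\Delta\circ\theta_\rho .
\end{split}
\end{equation}
By \eqref{eq:key}, the first two terms together have expectation at most $V(x)$. As $D$ is closed, $X_\rho\in D$ on $\{\rho<\infty\}$. So the last term has expectation at most $\epsilon/2$, by the strong Markov property and \eqref{eq:small}. Thus $J(x;\tau,\tau^*)\le V(x)+\epsilon/2$.
\end{proof}

\section{Proofs for Section \ref{sec:iso}}\label{app:D}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
We show that $\iso(R_i)$ is dense in $N_i$.

(i) On each side of a point $y\in N_i$, a short open interval ending at $y$ avoids $\partial R_i$. It therefore lies in $R_i$ or misses it, and it must miss it because $R_i$ is null near $y$. So $y$ is isolated.

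(ii) By symmetry let $i=2$. If density fails, there is an open interval $O\subseteq H_2$ such that $R_2\cap O=D_2\cap O$ is non-empty, null and without isolated points. This set cannot be contained in $Z$. After shrinking $O$ around a point $z\in D_2\setminus Z$, we may assume that $O\cap Z=\emptyset$. We obtain a contradiction by finding an interval in $D_2\cap O$.

If $g\le f$ on $O$, then $O\subseteq D_2$. Otherwise (a) gives $\tilde f=f<g=\tilde g$ on $O$. Then $z\notin D_1$, and we may shrink $O$ so that it misses the closed set $D_1$. By (b), two cases remain.

Suppose $\Lambda g\ge0$ on $O$. Take another point $z'\in D_2\cap O$. For $x$ between $z$ and $z'$, \eqref{eq:key} with $\tau=\infty$ and optional sampling give $V(x)\ge\E_xG_{\rho_2}\ge g(x)$. So all such $x$ lie in $D_2$.

Suppose $\Lambda g\le0$ on $O$. Take $a<z<b$ in $O$, and let $T$ be the exit time from $(a,b)$. Under $\PP_z$ we have $\rho_1=T+\rho_1\circ\theta_T$. Theorem \ref{thm:EP} and the strong Markov property give
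\[
g(z)=V(z)\le\tilde J(z;\rho_1,T+\rho_2\circ\theta_T)=\E_z\big(e^{-rT}V(X_T)\big)\le\E_z\big(e^{-rT}g(X_T)\big)\le g(z).
\]
Equality holds throughout, and $X_T$ takes each of the values $a,b$ with positive probability. Hence $a,b\in D_2$, and so $O\subseteq D_2$.
\end{proof}

\end{document}
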